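\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjG}{Gras's Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\alph{equation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tV}{\widetilde{V}}
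\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{On Gras's capitulation conjecture for real cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gras has conjectured that the $p$-class group of a totally real field $K$ capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell$, and that for cyclic $K$ these primes can be taken inert. We prove this for real cyclic fields disjoint from $\Q(\mu_{p^\infty})$ whenever $p\ge\max(5,2s+3)$, where $s$ counts the primes whose ramification index is divisible by $p$. The degree may be divisible by any power of $p$, wild ramification is allowed, and nothing is assumed about the class group. In particular, in a real abelian field of conductor a power of a prime $q$, all ideal classes of order prime to $6q$ capitulate in $K(\mu_\ell)$ for a positive density of primes $\ell$.
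\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a totally real number field $K$ and a prime $p$. For a number field $F$, write $A(F)$ for the $p$-part of its class group. We say that $A(K)$ \emph{capitulates} in an extension $L$ if the map $A(K)\to A(L)$ given by extension of ideals is zero.

By theorems of Gras \cite{Gras97} and Kurihara \cite{Kurihara}, later generalized by Bosca \cite{Bosca}, every ideal of $K$ becomes principal in $K(\mu_m)$ for some $m$. These theorems allow $m$ to have many prime factors. On the strength of extensive computations, Gras has predicted that one prime is always enough.

\begin{conjG}
There are infinitely many primes $\ell$ such that $A(K)$ capitulates in $K(\mu_\ell)$.
\end{conjG}

This is the case of ordinary class groups in \cite[Conjecture 4.1]{Gras21}, and it is studied further in \cite{Gras22b}. For cyclic $K$, Gras asks in \cite{Gras22a} that $\ell$ be moreover inert in $K$ and congruent to $1$ modulo a large power of $p$. That is the form needed in his approach to the real abelian main conjecture when $p$ divides $[K:\Q]$. The same papers give criteria for capitulation in terms of the class groups of subfields of $K(\mu_\ell)$, which can be checked for a given $\ell$. They leave open the existence of primes meeting those criteria.

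Let $M_\ell$ be the maximal $p$-extension of $\Q$ inside $\Q(\mu_\ell)$, and let $L_\ell=KM_\ell$. When $[M_\ell:\Q]$ is large, $L_\ell/K$ resembles a $\Z_p$-extension, and capitulation follows once $A(L_\ell)$ is small compared with the degree. The conjecture is thus a tame relative of Greenberg's conjecture \cite{Greenberg}. Here we are free to choose $\ell$, but this freedom is limited. Chebotarev's theorem gives access to $A(L_\ell)$ only to first order in the augmentation ideal of $\Gal(L_\ell/K)$. Beyond that one meets symbols in which $\ell$ occurs twice, like the spins of \cite{FIMR}.

The goal of this paper is to show that for cyclic fields the first-order information suffices, as long as $p$ is not small compared with the number of primes that ramify in the $p$-part of $K$.

\subsection{Main results}

From now on $K$ is a real cyclic extension of $\Q$. Let $s=s(K,p)$ be the number of primes whose ramification index in $K$ is divisible by $p$. We assume that
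\begin{equation}\tag{disj}\label{disj}
K\cap\Q(\mu_{p^\infty})=\Q,
\end{equation}
which is necessary for there to be inert primes $\ell\equiv1\bmod p^n$ for every $n$, and that
\begin{equation}\tag{large}\label{large}
p\ge\max(5,\,2s+3).
\end{equation}

\begin{thmA}
Assume \eqref{disj} and \eqref{large}. There is an integer $b$ such that, for every $n$, there is a set of positive density of primes $\ell\equiv 1\bmod p^n$, inert in $K$, for which
\begin{enumerate}
\item $\#A(F)\le p^b$ for every field $F$ between $K$ and $L_\ell$, and
\item $A(K)$ capitulates in $L_\ell$, hence in $K(\mu_\ell)$.
\end{enumerate}
\end{thmA}

One prime $\ell$ can serve for several $p$ at once.

\begin{thmB}
Let $f$ be the conductor of $K$, and let $\mathcal P$ be the set of primes $p\nmid f$ that satisfy \eqref{large}. There is a set of positive density of primes $\ell$, inert in $K$, such that every ideal class of $K$ whose order has all its prime factors in $\mathcal P$ becomes trivial in $K(\mu_\ell)$.
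\end{thmB}

When $p\nmid f$, each of the $s$ primes is $1$ modulo $p$, so that $f\ge p^s$. Hence $\mathcal P$ contains every $p\nmid 6f$ with $p^{(p-1)/2}>f$, as well as every $p\nmid 6f[K:\Q]$. A real abelian field of prime power conductor is cyclic and has $s\le1$, so the following is a special case of Theorem B.

\begin{thmC}
Let $K$ be a real abelian field whose conductor is a power of a prime $q$. For a set of primes $\ell$ of positive density, every ideal class of $K$ of order prime to $6q$ becomes trivial in $K(\mu_\ell)$.
\end{thmC}

\begin{remark}
We do not prove Gras's Conjecture in full. Non-cyclic fields are not treated, nor are the primes $p$ that violate \eqref{disj} or \eqref{large}. Beyond requiring $p$ to be odd, we use \eqref{large} only in the numerical estimate of Appendix \ref{app}.
\end{remark}

\subsection{Proof outline and organization of the paper}

Suppose that $\#A(L_\ell)$ is unbounded along a sequence of inert primes. Patching these groups as in \cite{TW} gives an infinite module over $\Z_p[\Gal(K/\Q)][[T]]$, where $1+T$ generates $\Gal(L_\ell/K)$. This module has a nonzero quotient on which $T$ is injective. Reducing that quotient modulo $T^2$ gives an extension
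\[
0\to V\to\tV\to V\to0
\]
and a Selmer cocycle $w$ with values in $V$ which lifts to the twist of $\tV$ by the character of $M_\ell$. We call such data a \emph{test}. Only finitely many tests can arise, so it is enough to find a Frobenius element at which none of them lifts.

A reciprocity law shows that a given test lifts with probability at most $1/\#Y$, where $Y$ is the dual Selmer group. By global duality, the number of possible $w$ is $\#Y/\#V$. The Selmer groups therefore cancel out of the count, and $V$ contributes at most
\[
\frac{\#\End V}{\#\Aut V\cdot\#V}.
\]
The sum of these weights over all nonzero $V$ is about $1/p$, whatever the structure of $A(K)$. Congruences between characters of $p$-power order then allow us to count essentially $s+1$ such sums, however large the degree is. A further $s$ families of tests, again of weight about $1/p$ each, account for quotients on which $T$ has very small valuation compared with $p$.

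Several ingredients have well-known precedents. The link between successive $T$-adic quotients of class groups and Massey products is due to Sharifi \cite{Sharifi}. Governing triple symbols by Frobenius elements goes back to R\'edei \cite{Redei}, and comparing different twists in order to do so is central to Smith's work \cite{Smith}. The weights above are modelled on those of Cohen and Lenstra \cite{CL}. We prove directly the versions that we need.

Section \ref{sec:selmer} defines the tests. Section \ref{sec:rec} proves the reciprocity law and finds the Frobenius element. Section \ref{sec:class} extracts a test from an unbounded sequence of class groups, and completes the proofs of Theorems A and B.

\section{Selmer groups}\label{sec:selmer}

\subsection{Notation}\label{sec:notation}

We assume \eqref{disj} and \eqref{large} throughout. Write $G=\Gal(K/\Q)=\Delta\times P$, where $P=\langle\gamma\rangle$ has order $p^r$ and $p\nmid\#\Delta$, and put $K_0=K^P$. Let $\#A(K)=p^h$, and put $a=h+1$ and $\mu=\mu_{p^a}$. Let $\Sigma$ consist of $p$ and the primes ramified in $K$. For a prime $q$, we write $I_q\subseteq G_q\subseteq G_\Q$ for inertia and decomposition groups. All cochains are continuous.

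Let $q_1,\dots,q_s$ be the primes counted by $s$, and let $e_j$ be the $p$-part of the ramification index of $q_j$. We number them so that
\begin{equation}\label{eq:order}
e_1\le\dots\le e_s,\qquad\text{and if $q_j=p$, then $e_{j'}<e_j$ for all $j'<j$.}
\end{equation}
For $0\le i\le r$, put $S_i=\{q_j: e_j>p^{r-i}\}$. Thus $S_0=\emptyset$, and $S_1\ne\emptyset$ if $r\ge1$.

We have $\Z_p[\Delta]=\prod_\varphi\cO_\varphi$, where $\varphi$ runs over the characters of $\Delta$ up to conjugacy over $\Q_p$. Let $k_\varphi$ be the residue field of $\cO_\varphi$. For $0\le i\le r$, the ring
\[
D_{\varphi,i}=\cO_\varphi[P]/(\Phi_{p^i}(\gamma))
\]
is a quotient of $\Z_p[G]$, and is a discrete valuation ring with residue field $k_\varphi$. Its modules are regarded as $G_\Q$-modules through $G$. The set $S_i$ consists of the primes $q$ such that $I_q\cap G_{K_0}$ acts nontrivially on $D_{\varphi,i}$.

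\subsection{Local conditions}

Our local conditions require a cocycle to vanish on one of the closed normal subgroups
\[
J_q^{\mathrm{ur}}=I_q\cap G_{K_0},\qquad J_q^{\mathrm{sp}}=G_q\cap G_K,\qquad J_q^{\mathrm{ab}}=\overline{[G_q,G_q]}
\]
of $G_q$. We consider pairs $(V,J)$, where $J=(J_q)_q$ is indexed by all primes, of two kinds.
\begin{itemize}
\item[(a)$_{\varphi,i}$] Here $0\le i\le r$ and $(\varphi,i)\ne(1,0)$. The module $V$ is a nonzero $D_{\varphi,i}$-module of order at most $p^h$. We take $J_q=J_q^{\mathrm{sp}}$ for $q\in S_i$, and $J_q=J_q^{\mathrm{ur}}$ otherwise.
\item[(b)$_{\varphi,j}$] Here $1\le j\le\max(s,1)$ and $V=k_\varphi$. We take $J_q=J_q^{\mathrm{ab}}$ for $q=q_j$ (if $s\ge 1$), $J_q=J_q^{\mathrm{sp}}$ for $q\in\{q_{j+1},\dots,q_s\}$, and $J_q=J_q^{\mathrm{ur}}$ otherwise.
\end{itemize}
In both cases $p^aV=0$, and each $J_q$ acts trivially on $V$.

Let $Z=Z(V,J)$ be the group of \emph{cocycles} $G_\Q\to V$ that vanish on every $J_q$. These are the cocycles whose classes lie in the Selmer group $H^1_J(\Q,V)$ defined by the local conditions $H^1(G_q/J_q,V)\subseteq H^1(G_q,V)$. Put $V^*=\Hom(V,\mu)$, and let $Y=Y(V,J)\subseteq H^1(\Q,V^*)$ be the Selmer group for the orthogonal complements of these conditions under local duality. Both $Z$ and $Y$ are finite, and their elements are unramified outside $\Sigma$.

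\begin{lemma}\label{lem:duality}
In case {\rm(a)} we have $\#Z=\#Y$. In case {\rm(b)} we have $\#Z\le\#k_\varphi\cdot\#Y$.
\end{lemma}

\begin{proof}
The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
\[
\frac{\#H^1_J(\Q,V)}{\#Y}=\frac{\#H^0(\Q,V)}{\#H^0(\Q,V^*)}\cdot\frac1{\#H^0(\mathbb R,V)}\cdot\prod_q\frac{\#H^1(G_q/J_q,V)}{\#H^0(G_q,V)}.
\]
Complex conjugation acts by $1$ on $V$ and by $-1$ on $V^*$, and there are $\#V/\#H^0(\Q,V)$ coboundaries. So $\#Z/\#Y$ equals the product over $q$.

If $J_q=J_q^{\mathrm{ur}}$, then $I_q/J_q$ has order prime to $p$. The condition is the unramified one, and the factor is $1$.

If $J_q=J_q^{\mathrm{sp}}$, then $C=G_q/J_q$ is a cyclic subgroup of $G$ whose norm element kills $V$. In case (a) this is because $C$ acts nontrivially on the domain $D_{\varphi,i}$, and in case (b) it is because $p\mid\#C$. Hence $H^1(C,V)\simeq V_C$, and the factor is again $1$.

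Finally let $J_q=J_q^{\mathrm{ab}}$. If $G_q$ acts nontrivially on $k_\varphi$, both groups vanish. Otherwise $H^1(G_q/J_q,V)=\Hom(\Q_q^\times,k_\varphi)$ has dimension $2$ over $k_\varphi$, and the factor is $\#k_\varphi$.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $g\in G_\Q$ map to a generator of $G$. In case {\rm(a)}, and in case {\rm(b)} with $\varphi\ne1$, the map $Z\to V$, $w\mapsto w(g)$, is surjective.
\end{lemma}

\begin{proof}
In case (a), the cyclic group $G/P^{p^i}$ acts nontrivially on $D_{\varphi,i}$, so its norm element kills $V$. It therefore has a cocycle with any prescribed value at $g$. The inflation of this cocycle lies in $Z$, since every $J_q$ has trivial image in $G/P^{p^i}$. In case (b) with $\varphi\neq1$, the element $g-1$ is invertible on $V$, and coboundaries suffice.
\end{proof}

\subsection{Tests}

\begin{definition}\label{def:test}
A \emph{test of type $\varphi$} is a tuple $\bt=(V,J,\tV,w)$, where $(V,J)$ is a pair of kind (a)$_{\varphi,i}$ or (b)$_{\varphi,j}$, the cocycle $w\in Z(V,J)$ takes every value in $V$, and
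\[
0\to V\xrightarrow{\ \iota\ }\tV\xrightarrow{\ \pr\ }V\to0
\]
is an extension subject to the following conditions.
\begin{itemize}
\item In case (a), it is an extension of $D_{\varphi,i}$-modules. It is non-split if $V\simeq k_\varphi$. If $i<r$ and $S_i=S_{i+1}$, then $p\tV\ne0$.
\item In case (b), it is the split extension of $k_\varphi$-vector spaces.
\end{itemize}
We let $T$ act on $\tV$ as $\iota\circ\pr$, so that $T^2=0$.
\end{definition}

There are finitely many tests up to isomorphism, and we fix a representative of each class. Every $J_q$ acts trivially on $\tV$.

\section{A reciprocity law}\label{sec:rec}

\subsection{Auxiliary primes}\label{sec:aux}

Let $E$ be the maximal pro-$p$ extension of $K(\mu_p)$ unramified outside $\Sigma$, and put $\fG=\Gal(E/\Q)$. The cocycles in $Z$, and those representing classes in $Y$, factor through $\fG$. Fix compatible primitive roots of unity $\zeta_{p^n}$, and let $\varepsilon$ be the cyclotomic character. For $q\in\Sigma$, let $\kappa_q\colon\fG\to\Z_p(1)=\Z_p$ be a Kummer cocycle of $q$. Put
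\[
\fH=\Gal\bigl(E/K(\mu_{p^\infty},\Sigma^{1/p^\infty})\bigr).
\]

Fix a generator $\sigma$ of $G$. For $1\le j\le s$, let $f_j$ be the residue degree of $q_j$ in $K$, and put
\begin{equation}\label{eq:m}
m_j=a+r+h(1+2p^r)+2j.
\end{equation}
Let $\Omega$ be the set of $g\in\fG$ such that
\[
g|_K=\sigma,\qquad \varepsilon(g)=1,\qquad f_j\kappa_{q_j}(g)=p^{m_j}\ \ (1\le j\le s),\qquad\kappa_q(g)=0\ \text{ for the other }q\in\Sigma.
\]
The primes of $\Sigma$ remain independent modulo $p$-th powers in the abelian field $K(\mu_{p^\infty})$, as $p$ is odd. Together with \eqref{disj}, this shows that $\Omega$ is nonempty. It is a coset of $\fH$.

An \emph{auxiliary prime} is a prime $\ell\notin\Sigma$, together with a place of $\overline\Q$ above it, such that $\Frob_\ell\in\fG$ restricts to $\sigma$ on $K$ and to the identity on $\Q(\mu,\Sigma^{1/p^a})$. This condition holds whenever $\Frob_\ell$ is close enough to $\Omega$. We take $G_\ell$ to be the decomposition group of the chosen place.

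Let $p^n=[M_\ell:\Q]$, so that $n\ge a$. Define $\lambda_\ell\colon G_\Q\twoheadrightarrow\Gal(M_\ell/\Q)\simeq\Z/p^n\Z$ by the rule that, if $g$ acts on $\mu_\ell$ as the $x$-th power, then
\begin{equation}\label{eq:lambda}
x^{(\ell-1)/p^n}\equiv\zeta_{p^n}^{\lambda_\ell(g)}
\end{equation}
at the chosen place. For $q\in\Sigma$ it follows that
\begin{equation}\label{eq:lambdaq}
\lambda_\ell(\Frob_q)\equiv\kappa_q(\Frob_\ell)\bmod p^n,\qquad\text{and so}\qquad\lambda_\ell(G_q)\equiv0\bmod p^a.
\end{equation}

\begin{definition}
Let $\bt=(V,J,\tV,w)$ be a test. Let $\tV_\ell$ be $\tV$ with $g\in G_\Q$ acting as $(1+\lambda_\ell(g)T)g$. We say that $\bt$ \emph{lifts at $\ell$} if there is a cocycle $c\colon G_\Q\to\tV_\ell$ with $\pr\circ c=w$ that vanishes on $G_\ell$, and on $J_q$ for all $q\ne\ell$.

An element $g\in\Omega$ is \emph{exceptional for $\bt$} if each of its neighbourhoods in $\fG$ contains $\Frob_\ell$ for arbitrarily large auxiliary primes $\ell$ at which $\bt$ lifts.
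\end{definition}

\subsection{Comparison of two primes}

Let $\bt=(V,J,\tV,w)$ be a test. Choose a cocycle representing each $y\in Y$, and denote it again by $y$. The cocycle $w\cup y$ has values in $\mu$, is unramified outside $\Sigma$, and is locally trivial everywhere. Let $G_{\Q,\Sigma}$ be the Galois group of the maximal extension unramified outside $\Sigma\cup\{\infty\}$. Since $\Z[1/\Sigma]$ has trivial Picard group, $H^2(G_{\Q,\Sigma},\mu)$ injects into the sum of its localizations. We may therefore choose a cochain $z_y\colon G_{\Q,\Sigma}\to\mu$ with $dz_y=w\cup y$. Writing $\mu$ additively, this says that
\begin{equation}\label{eq:z}
z_y(gg')=z_y(g)+gz_y(g')-\langle w(g),gy(g')\rangle.
\end{equation}
On the subgroup fixing $E$, the cochain $z_y$ is a homomorphism to a $p$-group, hence zero. So $z_y$ factors through $\fG$.

\begin{proposition}\label{prop:rec}
Suppose that $\bt$ lifts at two auxiliary primes $\ell$ and $\ell'$ of different residue characteristics. Then $w(\Frob_\ell)=w(\Frob_{\ell'})=0$, and $z_y(\Frob_\ell)=z_y(\Frob_{\ell'})$ for every $y\in Y$.
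\end{proposition}

\begin{proof}
Let $c$ and $c'$ be the two lifts. As $w=\pr c=\pr c'$, the cocycle $w$ vanishes on $G_\ell$ and on $G_{\ell'}$.

For the untwisted action on $\tV$, the cocycle condition on $c$ reads $dc=-\iota(\lambda_\ell\cup w)$, and similarly for $c'$. Write $c-c'=\iota\beta$, with $\beta\colon G_\Q\to V$, and put $\delta=\lambda_\ell-\lambda_{\ell'}\bmod p^a$. Then $d\beta=-\delta\cup w$. Hence
\[
\theta=\beta\cup y-\delta\cup z_y
\]
is a $2$-cocycle with values in $\mu$, and its local invariants sum to zero. We compute them.

At $q\in\Sigma$, the character $\delta$ vanishes by \eqref{eq:lambdaq}. So $\beta|_{G_q}$ is a cocycle vanishing on $J_q$, and $\inv_q\theta=0$ by the definition of $Y$. At a prime $q\notin\Sigma\cup\{\ell,\ell'\}$, all the cochains factor through $G_q/I_q\simeq\widehat\Z$, so the invariant is zero. It is zero at the real place because $p$ is odd.

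On $G_\ell$ we have $w=0$ and $c=0$. There $\beta=-\iota^{-1}c'$, $y$, $\lambda_{\ell'}$ and $z_y$ are all unramified cocycles, and so
\[
\inv_\ell\theta=-\inv_\ell(\lambda_\ell\cup z_y).
\]
Suppose that $z_y(\Frob_\ell)$ is the root of unity $\zeta_{p^a}^\nu$. Then $z_y|_{G_\ell}$ is the Kummer cocycle of a unit $x\in\Z_\ell^\times$ with $x^{(\ell-1)/p^a}\equiv\zeta_{p^a}^\nu$. The local Artin symbol of $x$ acts on $\mu_\ell$ as the power $x^{\pm1}$. By \eqref{eq:lambda} we get $\inv_\ell(\lambda_\ell\cup z_y)=\pm\nu/p^a$, with a sign that depends only on conventions.

In the same way $\inv_{\ell'}\theta=\inv_{\ell'}(\lambda_{\ell'}\cup z_y)=\pm\nu'/p^a$, with the same sign, where $z_y(\Frob_{\ell'})=\zeta_{p^a}^{\nu'}$. Thus $\nu\equiv\nu'\bmod p^a$.
\end{proof}

Since $w$ and the $z_y$ are locally constant, we deduce the following.

\begin{corollary}\label{cor:B}
There are elements $\xi_y\in\mu$ such that every element exceptional for $\bt$ lies in
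\[
B(\bt)=\{g\in\Omega: w(g)=0\text{ and }z_y(g)=\xi_y\text{ for all }y\in Y\}.
\]
\end{corollary}

Let $B_\varphi$ be the union of the sets $B(\bt)$ over the tests of type $\varphi$.

\subsection{Varying the Frobenius element}

Let $F$ be the compositum of $K(\mu_{p^\infty})$ with the extensions of $K$ cut out by the homomorphisms $w|_{G_K}$, over all tests. The latter are Galois over $\Q$ and of odd degree over $K$, hence totally real. So complex conjugation is central in $\Gal(F/\Q)$. It acts by $-1$ on each $V^*$, and therefore
\begin{equation}\label{eq:H1}
H^1(\Gal(F/\Q),V^*)=0.
\end{equation}
Put $\fF=\Gal(E/F)$. For $u\in\fF$ and $g\in\fG$, we have by \eqref{eq:z}
\begin{equation}\label{eq:translate}
w(ug)=w(g),\qquad z_y(ug)=z_y(u)+z_y(g).
\end{equation}
Let $\fU_\varphi$ be the closed subgroup of $\fF\cap\fH$ on which all the $z_y$ attached to tests of type different from $\varphi$ vanish. Left translation by $\fU_\varphi$ preserves $\Omega$, and it preserves $B_{\varphi'}$ for $\varphi'\ne\varphi$.

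\begin{proposition}\label{prop:vary}
Let $\bt$ be a test of type $\varphi$, and let $g\in\Omega$. The set of $u\in\fU_\varphi$ with $ug\in B(\bt)$ is empty if $w(g)\ne0$. In any case its normalized Haar measure is at most $1/\#Y$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:translate}.

Two choices of $z_y$ differ by a cocycle, whose class is the Kummer class of a $\Sigma$-unit of $\Q$. Such a cocycle vanishes on $\fH$. Adding to $y$ the coboundary of $v\in V^*$ allows us to replace $z_y$ by $z_y-w\cup v$, which has the same restriction to $\fF$. Hence $(u,y)\mapsto z_y(u)$ is a biadditive pairing $\fU_\varphi\times Y\to\mu$. We show that its kernel in $Y$ is zero. Then $\fU_\varphi\to\Hom(Y,\mu)$ is surjective, and the second claim follows from \eqref{eq:translate}.

The cocycles $y$ of all the tests restrict to an equivariant homomorphism from $\fF$ to a product of modules $V^*$. By \eqref{disj}, we may regard $\Delta$ as a subgroup of $\Gal(K(\mu_{p^\infty})/\Q(\mu_{p^\infty}))$. It acts on the factors of type $\varphi'$ through $\varphi'^{-1}$, and the image of $\fF$ is the direct sum of its $\Delta$-isotypic components. Let $\fF_\varphi\subseteq\fF$ be the common kernel of the $y$ of types other than $\varphi$. Then $\fF_\varphi$ is normal in $\fG$, and $y(\fF_\varphi)=y(\fF)$ for each $y$ of type $\varphi$.

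For $\alpha\in\fG$ and $x\in\fF_\varphi$, put $u=\alpha x\alpha^{-1}x^{-\varepsilon(\alpha)}$. This makes sense because $\fF$ is a pro-$p$ group. As $\kappa_q(\alpha x\alpha^{-1})=\varepsilon(\alpha)\kappa_q(x)$, we have $u\in\fF\cap\fH$. Computing $z_y(\alpha x)=z_y(\alpha x\alpha^{-1}\cdot\alpha)$ in two ways with \eqref{eq:z} gives
\[
z_y(u)=-\langle w(\alpha),\alpha y(x)\rangle
\]
for every test and every $y$. In particular $u\in\fU_\varphi$.

Now let $y\in Y$ belong to the test $\bt$, and suppose that $z_y$ vanishes on $\fU_\varphi$. Then the $\fG$-stable subgroup $y(\fF)$ of $V^*$ is orthogonal to every value of $w$. Hence $y(\fF)=0$, and $y=0$ in $Y$ by \eqref{eq:H1}.
\end{proof}

\subsection{An element that is exceptional for no test}

\begin{theorem}\label{thm:g}
There is a $g\in\Omega$ that is not exceptional for any test.
\end{theorem}

\begin{proof}
Fix $\varphi$, and write $k=k_\varphi$. Let $\Omega'\subseteq\Omega$ be any coset $\fU_\varphi g$ if $\varphi\ne1$, and let $\Omega'=\Omega$ if $\varphi=1$. We give $\Omega'$ its invariant probability measure $\mathbf P$, and we show that $\mathbf P(B_\varphi)<1$. By Proposition \ref{prop:vary}, each test of type $\varphi$ satisfies
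\begin{equation}\label{eq:prob}
\mathbf P(B(\bt))\le\frac{\mathbf P(w(g)=0)}{\#Y}.
\end{equation}

\emph{Tests of kind} (a). Fix $i$ and $V$, and let $D=D_{\varphi,i}$. There are $\#\Ext^1_D(V,V)=\#\End_DV$ extension classes. The group $\Aut_DV$ acts freely on the pairs formed by an extension class and a surjective $w$, and pairs in one orbit give isomorphic tests. By Lemmas \ref{lem:duality} and \ref{lem:eval}, each $g\in\Omega$ is a zero of exactly $\#Y/\#V$ elements of $Z$. So the sum of \eqref{eq:prob} over the tests with this $i$ and $V$ is at most
\begin{equation}\label{eq:weight}
\frac{\#\End_DV}{\#\Aut_DV\cdot\#V}.
\end{equation}
For $V\simeq k$ the split extension is excluded, and the bound improves to $1/\#k$.

\emph{Tests of kind} (b). Fix $j$. We claim that
\begin{equation}\label{eq:b}
\sum_{0\ne w\in Z}\mathbf P(w(g)=0)\le\frac{\#Z}{\#k}.
\end{equation}
This is clear if evaluation at each $g\in\Omega$ maps $Z$ onto $k$. By Lemma \ref{lem:eval}, that settles the case $\varphi\ne1$.

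Let $\varphi=1$, so that $Z$ is a group of characters $G_\Q\to\mathbb F_p$. If $s=0$ then $Z=0$, so let $s\ge1$. Let $\chi$ be a character of order $p$ of $G$, and let $\chi_{\mathrm{cyc}}$ be one of $\Gal(\Q(\mu_{p^\infty})/\Q)$. For $g\in\Omega$ we have $\chi(g)\ne0$ and $\chi_{\mathrm{cyc}}(g)=0$.

Suppose that $\chi_{\mathrm{cyc}}\in Z$. Then $p\in\{q_j,\dots,q_s\}$, and \eqref{eq:order} gives $S_1\subseteq\{q_j,\dots,q_s\}$. The character $\chi$ vanishes on $G_K$ and is ramified only at $S_1$, so $\chi\in Z$. Evaluation is then surjective, and \eqref{eq:b} holds.

Suppose that $\chi_{\mathrm{cyc}}\notin Z$, and let $0\ne w\in Z$. If $w$ is nontrivial on $\fH$, then $\mathbf P(w(g)=0)=1/p$. If $w$ is trivial on $\fH$, it factors through $\Gal(K(\mu_{p^\infty})/\Q)$, because complex conjugation acts by $-1$ on the Galois group of the Kummer extension. Then $w=c_1\chi+c_2\chi_{\mathrm{cyc}}$ with $c_1\ne0$, and $w$ has no zero in $\Omega$. This proves \eqref{eq:b}.

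Multiplying $w$ by an element of $k^\times$ gives an isomorphic test. By \eqref{eq:b} and Lemma \ref{lem:duality}, the sum of \eqref{eq:prob} over the tests of kind (b)$_{\varphi,j}$ is thus at most $1/(\#k-1)$.

\emph{Conclusion.} Proposition \ref{prop:sum} in the appendix shows that these bounds add up to less than $1$. Taking $\varphi=1$, we find $g\in\Omega\smallsetminus B_1$. For each $\varphi\ne1$ in turn, we then replace $g$ by an element of $\fU_\varphi g$ outside $B_\varphi$. This does not affect membership in the other sets $B_{\varphi'}$. The resulting element lies in no $B(\bt)$, and Corollary \ref{cor:B} applies.
\end{proof}

\section{Class groups}\label{sec:class}

\subsection{A cocycle with values in the class group}

Put $\Lambda=\Z_p[G][[T]]$ and $\fa=(p,T)\subseteq\Lambda$. Each $\Phi_{p^n}(1+T)$ with $n\ge1$ lies in $\fa$, so
\begin{equation}\label{eq:nu}
\frac{(1+T)^{p^m}-1}{T}\in\fa^m.
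\end{equation}

Let $\ell$ be an auxiliary prime. Let $H$ be the Hilbert $p$-class field of $L_\ell$, and put $X_\ell=A(L_\ell)=\Gal(H/L_\ell)$. This is a $\Lambda$-module on which $g\in G_\Q$ acts as $g|_K\cdot(1+T)^{\lambda_\ell(g)}$. Exactly one place ramifies in $L_\ell/K$, and it is totally ramified. The same is true of $M_\ell/\Q$. As in \cite[Theorem 10.4 and Proposition 13.22]{Washington}, it follows that
\begin{equation}\label{eq:control}
X_\ell/TX_\ell\simeq A(K),\qquad A(M_\ell)=0.
\end{equation}
In particular, the norm element of $G$ kills $X_\ell$.

The unique prime of $L_\ell$ above $\ell$ is the extension of a prime of $M_\ell$, so its class in $X_\ell$ is trivial. The image of $G_\ell$ in $\Gal(H/\Q)$ therefore maps isomorphically onto $\Gal(L_\ell/\Q)$. This splits $\Gal(H/\Q)$ as $X_\ell\rtimes\Gal(L_\ell/\Q)$. Projection to the first factor is a surjective cocycle
\[
c_\ell\colon G_\Q\to X_\ell,\qquad c_\ell(G_\ell)=0.
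\]

Let $q\ne\ell$. Since $H/K$ is unramified above $q$, the image of $I_q$ in $\Gal(H/\Q)$ injects into $G$, and the image of $G_q$ is abelian. So $c_\ell$ vanishes on $J_q^{\mathrm{ab}}$, and it vanishes on $J_q^{\mathrm{ur}}$ if $q\notin\{q_1,\dots,q_s\}$.

For $q=q_j$, choose $\tau_j\in J_q^{\mathrm{ur}}$ whose image in $P$ has order $e_j$, and choose a Frobenius element $\eta_j$ of the local Galois group $J_q^{\mathrm{sp}}$. These elements do not depend on $\ell$. They generate the images of $J^{\mathrm{ur}}_q$ and $J^{\mathrm{sp}}_q$ in $\Gal(H/\Q)$. In that group they commute, and $\tau_j^{e_j}=1$. Hence
\begin{equation}\label{eq:localrel}
(\tau_j-1)c_\ell(\eta_j)=\bigl((1+T)^{\lambda_\ell(\eta_j)}-1\bigr)c_\ell(\tau_j),\qquad\sum_{n=0}^{e_j-1}\tau_j^n\,c_\ell(\tau_j)=0.
\end{equation}

\subsection{Boundedness}

\begin{theorem}\label{thm:bounded}
Suppose that $g\in\Omega$ is not exceptional for any test. Then $g$ has a neighbourhood $\mathcal V$ in $\fG$ such that $\#X_\ell$ is bounded over the auxiliary primes with $\Frob_\ell\in\mathcal V$.
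\end{theorem}

\begin{proof}
Otherwise there is a sequence of auxiliary primes with $\Frob_\ell\to g$ and $\#X_\ell\to\infty$. We will find a test that lifts at infinitely many of them, which is a contradiction.

\emph{Step 1: the limit module.} By \eqref{eq:control}, every $X_\ell$ is a quotient of $\Lambda^h$. Pass to a subsequence along which, for each $n$, the quotient $X_\ell/\fa^nX_\ell$ of $\Lambda^h$ is eventually constant. Let $X$ be the inverse limit of these eventual values. Each finite quotient of $X$ is then a quotient of $X_\ell$ for all large $\ell$ in the sequence.

We have $\#X/TX\le p^h$, and the norm element of $G$ kills $X$. Moreover $X$ is infinite. Indeed, if $\fa^nX=0$, then $\fa^nX_\ell=\fa^{n+1}X_\ell$ for large $\ell$, and so $X_\ell\simeq X$ by Nakayama's lemma.

Passing to a further subsequence, we may assume that $c_\ell(\tau_j)$ and $c_\ell(\eta_j)$ are eventually constant modulo each $\fa^n$. They define elements $u_j$ and $v_j$ of $X$. By \eqref{eq:lambdaq}, the values $\lambda_\ell(\eta_j)$ tend to $f_j\kappa_{q_j}(g)=p^{m_j}$. Put $\omega_j=(1+T)^{p^{m_j}}-1$. Then \eqref{eq:localrel} gives
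\begin{equation}\label{eq:limitrel}
(\tau_j-1)v_j=\omega_ju_j,\qquad\sum_{n=0}^{e_j-1}\tau_j^n\,u_j=0.
\end{equation}

As $X$ is infinite and $X/TX$ is finite, the support of $X$ contains a prime $\mathfrak p$ with $\dim\Lambda/\mathfrak p=1$ and $T\notin\mathfrak p$. Let $R$ be the normalization of $\Lambda/\mathfrak p$. It is a complete discrete valuation ring, with valuation $\ord$, and $0<\ord T<\infty$. There is a nonzero $\Lambda$-linear map from $X$ to the fraction field of $R$. After scaling, its image $\mathcal L$ lies in $R$ and contains a unit. We keep the names $u_j$ and $v_j$ for the images of these elements in $\mathcal L$.

If $R$ has characteristic $0$, the image of $\Z_p[G]$ in $R$ is a ring $D=D_{\varphi,i}$. We have $(\varphi,i)\ne(1,0)$, because the norm element kills $\mathcal L$. Let $\pi$ be a uniformizer of $D$. If $R$ has characteristic $p$, the image of $\Z_p[G]$ is a field $k_\varphi$, and we put $\pi=0$. In either case,
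\begin{equation}\label{eq:unram}
u_j=0\quad\text{whenever $\tau_j$ acts trivially on $R$.}
\end{equation}
In characteristic $0$ this follows from the second relation in \eqref{eq:limitrel}. In characteristic $p$ it follows from the first, since $\omega_j=T^{p^{m_j}}\ne0$.

We now construct a $\Lambda$-module quotient $\tV$ of $\mathcal L$ and a family $J$, such that $(V,J,\tV)$ with $V=\tV/T\tV$ is as in Definition \ref{def:test}, and such that in $\tV$
\begin{equation}\label{eq:goal}
u_j=0\ \text{ if }J_{q_j}=J_{q_j}^{\mathrm{ur}},\qquad v_j=0\ \text{ if }J_{q_j}=J_{q_j}^{\mathrm{sp}}.
\end{equation}

\emph{Step 2: the case $\ord\pi<2\ord T$.} Here $R$ has characteristic $0$. Put $\tV=\mathcal L/T^2\mathcal L$ and $V=\mathcal L/T\mathcal L$, and let $\iota$ be multiplication by $T$. Take $J$ as in (a)$_{\varphi,i}$. We have $1<\#V\le p^h$.

The module $\mathcal L$ is free over $D$, of some rank $d$, and
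\[
h\ge\operatorname{length}_DV=d\cdot\frac{\ord T}{\ord\pi}>\frac d2.
\]
So $\mathcal L/pT\mathcal L$ has length at most $h+2hp^r$, which is less than every $m_j$. By \eqref{eq:nu}, it follows that $\omega_j\mathcal L\subseteq pT^2\mathcal L$. If $q_j\in S_i$, then $\tau_j-1$ divides $p$ in $D$, and \eqref{eq:limitrel} gives $v_j\in T^2\mathcal L$. If $q_j\notin S_i$, then $u_j=0$ by \eqref{eq:unram}. This is \eqref{eq:goal}.

It remains to meet the two restrictions in Definition \ref{def:test}. If $V\simeq k_\varphi$, then $d=1$, and $\tV\simeq D/\pi^2$ is a non-split extension. Suppose next that $i<r$, $S_i=S_{i+1}$ and $p\tV=0$. Then $i\ge1$, and the ring
\[
D_{\varphi,i}/p=k_\varphi[\gamma]/(\gamma-1)^{p^{i-1}(p-1)}
\]
is a quotient of the $\Z_p[G]$-algebra $D_{\varphi,i+1}$. We may thus regard $\tV$ as a $D_{\varphi,i+1}$-module, with the same family $J$. We repeat this as long as it applies, and then both restrictions hold.

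\emph{Step 3: the case $\ord\pi\ge2\ord T$.} This includes characteristic $p$. The ring $R/T^2R$ is a $k_\varphi$-algebra on which $\Z_p[G]$ acts through $k_\varphi$. It is free over $k_\varphi[T]/T^2$, and any unit belongs to a basis. Put $\tV=k_\varphi[T]/T^2$. Since $\mathcal L$ contains a unit, there is a $\Lambda$-linear map $R/T^2R\to\tV$ that is surjective on $\mathcal L$.

Let $j_0$ be the least $j$ with $u_j\notin T^2R$, and let $j_0=\max(s,1)$ if there is no such $j$. Take $J$ as in (b)$_{\varphi,j_0}$. To obtain \eqref{eq:goal}, we must show that $v_j\in T^2R$ for $j_0<j\le s$.

For such a $j$ we have $u_{j_0}\notin T^2R$. By \eqref{eq:unram}, the element $\tau_{j_0}-1$ is nonzero in $R$. From \eqref{eq:order} and \eqref{eq:limitrel} we get
\[
\ord(\tau_j-1)\le\ord(\tau_{j_0}-1)\le\ord\omega_{j_0}+2\ord T.
\]
On the other hand, $p\in T^2R$ and $p\ge3$, so $(1+x)^p-1\in xT^2R$ for all $x\in TR$. Since $m_j\ge m_{j_0}+2$, this gives $\omega_j\in\omega_{j_0}T^4R$. Hence $\omega_j\in(\tau_j-1)T^2R$, with $\tau_j-1\ne0$. Now \eqref{eq:limitrel} gives $v_j\in T^2R$.

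\emph{Step 4: the test.} In both cases $\tV$ is a finite quotient of $X$, and so it is a quotient of $X_\ell$ for large $\ell$ in the sequence. As $T^2\tV=0$, the Galois module so obtained is $\tV_\ell$. The image of $c_\ell$ is a surjective cocycle $G_\Q\to\tV_\ell$ that vanishes on $G_\ell$. By \eqref{eq:goal} and the preceding subsection, it vanishes on $J_q$ for every $q\ne\ell$, once $\ell$ is large. Its reduction $w_\ell\colon G_\Q\to V$ is surjective and lies in the finite group $Z(V,J)$. Some $w$ occurs infinitely often, and then $g$ is exceptional for the test $(V,J,\tV,w)$.
\end{proof}

\subsection{Theorems A and B}

\begin{proof}[Proof of Theorem A]
Take $g$ as in Theorem \ref{thm:g}. By Theorem \ref{thm:bounded}, there are an open neighbourhood $\mathcal V$ of $g$ and an integer $b$ such that every $\ell\notin\Sigma$ with $\Frob_\ell\in\mathcal V$ is auxiliary and satisfies $\#X_\ell\le p^b$. Since $\varepsilon(g)=1$, we may shrink $\mathcal V$ so that all these primes are $1$ modulo $p^{\max(n,b)}$. They are inert in $K$, and by Chebotarev's theorem they contain a set of positive density.

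For $K\subseteq F\subseteq L_\ell$, the extension $L_\ell/F$ is totally ramified above $\ell$. So the norm $X_\ell\to A(F)$ is surjective, which gives (1).

Let $p^m=[L_\ell:K]$, so that $m\ge b$. The composite $X_\ell\twoheadrightarrow A(K)\to X_\ell$ of the norm with extension of ideals is multiplication by $((1+T)^{p^m}-1)/T$. This element lies in $\fa^b$ by \eqref{eq:nu}, and $\fa^b$ kills every $\Lambda$-module of order at most $p^b$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem B]
Only the finitely many $p\in\mathcal P$ that divide the class number matter. Each is unramified in $K$, and so satisfies \eqref{disj}. Write $E_p$ for the field $E$ attached to $p$. Using the same generator $\sigma$ for every $p$, the preceding proof gives nonempty open sets $\mathcal V_p\subseteq\Gal(E_p/\Q)$ lying over $\sigma$, such that $A(K)$ capitulates in $K(\mu_\ell)$ whenever $\Frob_\ell\in\mathcal V_p$. By Chebotarev's theorem, it suffices to show that the fields $E_p$ are linearly disjoint over $K$.

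Let $E'$ be the compositum of $K$ and the $E_{p'}$ with $p'<p$. The extension $E'/K$ is unramified above $p$, and its finite subextensions have degree prime to $p$. As $\Gal(E_p/K(\mu_p))$ is a normal pro-$p$ subgroup of $\Gal(E_p/K)$, we get $E'\cap E_p\subseteq K(\mu_p)$. But $K(\mu_p)/K$ is totally ramified above $p$, so $E'\cap E_p=K$.
\end{proof}

\appendix
\section{Computations}\label{app}

\subsection{Computations for Theorem \ref{thm:g}}

Let $D$ be a discrete valuation ring with finite residue field $k$ and uniformizer $\pi$, and put $x=1/\#k$. Write $\rho(V)$ for the weight \eqref{eq:weight} of a finite $D$-module $V$, and let
\[
\Psi(x)=\prod_{n\ge1}(1-x^n)^{-n}=1+x+3x^2+6x^3+\cdots
\]
be MacMahon's function.

\begin{lemma}\label{lem:macmahon}
Summing over isomorphism classes of finite $D$-modules, we have
\[
\sum_V\rho(V)=\Psi(x),\qquad\sum_{\pi^{c-1}V\ne0}\rho(V)\le\frac{\Psi(x)\,x^c}{(1-x)^2}\quad(c\ge1).
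\]
If $x\le1/5$, then $\Psi(x)\le1+x+3x^2+11x^3\le1.408$.
\end{lemma}

\begin{proof}
For $V=\bigoplus_n(D/\pi^n)^{d_n}$, the quotient of $\End_DV$ by its radical is $\prod_n\mathrm{M}_{d_n}(k)$. Hence
\[
\rho(V)=\prod_{n\ge1}\frac{x^{nd_n}}{(1-x)(1-x^2)\cdots(1-x^{d_n})}.
\]
By Euler's identity, the sum of the $n$-th factor over $d_n\ge0$ is $\prod_{m\ge0}(1-x^{n+m})^{-1}$. Taking the product over $n$ gives the first formula. The second sum equals
\[
\Psi(x)\Bigl(1-\prod_{n\ge c}\prod_{m\ge0}(1-x^{n+m})\Bigr)\le\Psi(x)\sum_{n\ge c}\sum_{m\ge0}x^{n+m}=\frac{\Psi(x)\,x^c}{(1-x)^2}.
\]

Finally, we have
\[
\log\Psi(1/5)\le\log\frac54+\frac{25}{24}\sum_{n\ge2}\frac n{5^n}=\log\frac54+\frac{15}{128},
\]
so $\Psi(1/5)<1.408$. The function $(\Psi(x)-1-x-3x^2)/x^3$ is increasing, and it is therefore less than $11$ on $(0,1/5]$.
\end{proof}

\begin{proposition}\label{prop:sum}
Under \eqref{large}, for each $\varphi$ the bounds obtained in the proof of Theorem \ref{thm:g} have sum less than $1$.
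\end{proposition}

\begin{proof}
Put $x=1/\#k_\varphi\le1/p$ and $s'=\max(s,1)$, so that $s'\le(p-3)/2$. There are three contributions.

First, at most $s'+1$ indices $i$ satisfy $i=r$ or $S_i\ne S_{i+1}$. For each of them we sum $\rho(V)$ over $V\ne0$, with $\rho(k_\varphi)=x/(1-x)$ replaced by $x$. By Lemma \ref{lem:macmahon}, the result is at most
\[
\Psi(x)-1-\frac{x^2}{1-x}\le x+2x^2+10x^3.
\]

Second, any other index $i$ is at least $1$, and its tests have $p\tV\ne0$. This forces $\pi^{c_i-1}V\ne0$, where $c_i=1+p^{i-1}(p-1)/2$. The $c_i$ are distinct integers, all at least $3$. Together these indices contribute at most
\[
\frac{\Psi(x)\,x^3}{(1-x)^3}\le3x^3.
\]

Third, the tests of kind (b) contribute at most $s'x/(1-x)$.

The total increases with $x$ and $s'$, so we may take $x=1/p$ and $s'=(p-3)/2$. Then $s'+1=(1-x)/(2x)$ and $s'x/(1-x)=\frac12-x/(1-x)$. The total is therefore at most
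\[
\frac{(1-x)(1+2x+10x^2)}2+3x^3+\Bigl(\frac12-x-x^2-x^3\Bigr)=1-x\Bigl(\frac12-3x(1-x)\Bigr).
\]
This is less than $1$, because $3x(1-x)\le12/25$ for $x\le1/5$.
\end{proof}

\end{document}
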